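\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{\sf Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\def\O{\mathcal{O}}
\def\D{\mathcal{D}}
\def\K{\mathbb{K}}
\def\A{\mathbb{A}}
\def\c{\mathbb{C}}
\def\m{\mathfrak{m}}
\def\DO{\overline{\mathcal{D}}}
\def\MO{\overline{M}}

\begin{document}
\title[Ideal classes and delta functions]
{Ideal classes of differential operators on a curve: delta functions and Schanuel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the ring of differential operators on a smooth complex affine
curve $X$. Berest and Wilson showed that the stable class of a right ideal
of $\D$, an element of $\Pic X$, can be read off either from its
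Cannings--Holland subspace or from its associated graded ideal. We give a
short proof. The quotient of $\D$ by a fat ideal is a sum of modules of
delta functions, and depends only on a divisor; the first description then
follows from Schanuel's lemma, and the second from a dimension count. We
also give direct proofs of their two theorems on the action of $\Pic\D$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\O$ be the coordinate ring of a smooth irreducible affine curve $X$
over $\c$, and let $\D$ be its ring of differential operators. Throughout,
an \emph{ideal} is a nonzero right ideal. Each ideal $M\subseteq\D$ is
stably isomorphic to $I\D$ for an ideal $I\subseteq\O$ whose class in
$\Pic X$ is unique: this is a consequence of Quillen's isomorphism
$K_0(\O)\cong K_0(\D)$ (see \cite{Q}, \S6, Theorem~7). The class is denoted
by $\gamma(M)$. Our purpose is to simplify the proofs of the four theorems
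about $\gamma$ announced in the introduction to the paper \cite{BW} of
Berest and Wilson.

The central one computes $\gamma$. A subspace $V\subseteq\O$ is
\emph{primary decomposable} if $V=\bigcap_{x\in X}V_x$, where $V_x$ is a
subspace containing a power of the maximal ideal $\m_x$, and $V_x=\O$ for
all but finitely many $x$. Put
\[
d_x:=\dim\O/V_x\,,\qquad I(V):=\prod_x\m_x^{d_x}\,,\qquad
M_V:=\{D\in\D: D.\O\subseteq V\}\,.
\]
The ideal $I(V)$ corresponds to the divisor $-\sum d_x x$. Cannings and
Holland \cite{CH1} showed that every ideal of $\D$ is isomorphic to some
$M_V$; we shall recover this fact along the way.

\begin{theorem}[\cite{BW}, Theorem 1.4]\label{T1}
The class $\gamma(M_V)$ is the class of $I(V)$.
\end{theorem}

The second theorem concerns the order filtration. An ideal $M$ has an
associated graded ideal $\MO$ in $\DO:=\gr\D=\O(T^*X)$. The bidual
$\MO^{**}$ is invertible, so it has a class in $\Pic(T^*X)\cong\Pic X$.

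\begin{theorem}[\cite{BW}, Theorem 1.2]\label{T2}
For every ideal $M\subseteq\D$, the class of $\MO^{**}$ in $\Pic X$ is
$\gamma(M)$.
\end{theorem}

The isomorphism class of $\MO$ depends only on that of $M$, and hence so
does the number $n(M):=\dim\MO^{**}/\MO$. This number labels the
Calogero--Moser space containing $M$ (see \cite{BC}). The group $\Pic\D$ of
invertible $\D$-bimodules, with $\c$ acting centrally, acts on ideal classes
by $M\mapsto M\otimes_\D P$. It acts on $\Pic X$ by
$\gamma(M)\mapsto\gamma(M\otimes_\D P)$.

\begin{theorem}[\cite{BW}, Theorems 1.1 and 1.3]\label{T3}
\ \par\noindent
{\rm(i)} The group $\Pic\D$ acts transitively on $\Pic X$, and therefore
carries any fibre of $\gamma$ bijectively onto any other.\par\noindent
{\rm(ii)} We have $n(M\otimes_\D P)=n(M)$ for every ideal $M$ and every
$P\in\Pic\D$.
\end{theorem}

In \cite{BW}, Theorem~\ref{T2} comes first. Its proof uses the vanishing of
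$SK_0(T^*X)$, the comparison of $K_0$ with $G_0$, and Ginzburg's lemma on
good filtrations. Theorem~\ref{T1} is deduced from it by means of a theorem
of Smith and Stafford on $1$-length \cite{SS} and a length formula from
\cite{CH1}. We need none of these results. Instead we observe that
\begin{equation}\label{key}
\D/M_V\;\cong\;\D/I(V)\D
\end{equation}
as right $\D$-modules. Schanuel's lemma turns this into
$M_V\oplus\D\cong I(V)\D\oplus\D$, which proves Theorem~\ref{T1} without
any reference to the cotangent bundle. Theorem~\ref{T2} follows by measuring
the growth of the module \eqref{key}. Quillen's theorem serves only to make
$\gamma$ well defined.

The ingredients of \eqref{key} are familiar. The semisimplicity of
$\D$-modules with finite support goes back to Kashiwara (see \cite{K}), and
the length of $\D/M_V$ is computed in \cite{CH1}, Corollary~3.8. Wilson
\cite{W1} described primary decomposable subspaces by conditions supported
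at points. The closest recent work is that of Berest and Goldberg \cite{BG},
who use such conditions on an arbitrary curve and realize $M_V$ as their
annihilator; they quote the formula for $\gamma$ as a known result. What we
add is the remark that the quotient module, retained up to isomorphism,
yields both theorems at once.

Section~\ref{deltasec} proves Theorem~\ref{T1}, and Section~\ref{grsec}
proves Theorem~\ref{T2}. Section~\ref{picsec} treats Theorem~\ref{T3}. There
we follow ideas of Cannings and Holland \cite{CH2} and Makar-Limanov
\cite{ML}, but prove the facts we need, which \cite{BW} takes from those
papers. For $X=\A^1$, part (ii) is quoted as known in \cite{BW}; we deduce it
from the classical descriptions, due to Stafford and Dixmier, of the Picard
group and the automorphism group of the Weyl algebra.

\subsection*{Notation}
We write $D.f$ for the value of an operator on a function, $\D_k$ for the
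operators of order at most $k$, and $\DO_k:=\D_k/\D_{k-1}$. The field of
rational functions on $X$ is $\K$, and $v_x$ is the valuation at $x$. We use
the following textbook facts (see \cite{MR}, Chapter~15). The ring $\D$ is a
Noetherian hereditary domain generated by $\O$ and $\Der\O$, and $\DO_k$ is
the invertible $\O$-module $(\Der\O)^{\otimes k}$. Inverting the nonzero
functions, on either side, gives the ring $\D(\K)=\K[\partial]$, where
$\partial$ is any nonzero derivation of $\K$; and $\D$ consists of the
elements of $\D(\K)$ that preserve $\O$. As in \cite{BW}, an ideal of $\D$ is
\emph{fat} if it contains a nonzero function. Clearly $M_V$ is fat.

\section{Delta functions}\label{deltasec}

For $x\in X$, let $\Delta_x$ be the space of linear functionals on $\O$ that
vanish on some power of $\m_x$, and let $\delta_x\in\Delta_x$ be evaluation
at $x$. Since $\D_k.\m_x^{j+k}\subseteq\m_x^j$, the rule
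$(\lambda D)(f):=\lambda(D.f)$ makes $\Delta_x$ a right $\D$-module.

\begin{lemma}\label{simple}
The module $\Delta_x$ is simple, and $\dim\delta_x\D_k=k+1$. A homomorphism
$\Delta_x\to\Delta_y$ is a scalar if $x=y$, and is zero otherwise.
\end{lemma}

\begin{proof}
Choose a local parameter $t\in\O$ at $x$, and $\partial\in\Der\O$ with
$(\partial.t)(x)=1$. The functional $\delta_x\partial^j$ vanishes on
$\m_x^{j+1}$ and takes the value $j!$ on $t^j$. Thus $\delta_x\D_k$ is the
whole dual of $\O/\m_x^{k+1}$, and $\delta_x$ generates $\Delta_x$. If
$\lambda$ vanishes on $\m_x^{k+1}$ but not on $\m_x^k$, then
$\lambda t^k=\lambda(t^k)\delta_x\neq0$, so $\lambda$ also generates
$\Delta_x$. Finally, a homomorphism $\Delta_x\to\Delta_y$ sends $\delta_x$
to a functional vanishing on $\m_x$, that is, to a multiple of $\delta_x$;
and $\delta_x\notin\Delta_y$ if $y\ne x$.
\end{proof}

The next proposition is an instance of Jacobson's density theorem.

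\begin{proposition}\label{quot}
We have $\D/M_V\cong\bigoplus_x\Delta_x^{\oplus d_x}$.
\end{proposition}

\begin{proof}
Call the right hand side $N$. For each $x$ choose a basis
$\lambda_{x,1},\dots,\lambda_{x,d_x}$ of the functionals vanishing on $V_x$,
and let $e:=(\lambda_{x,i})\in N$. Then $eD=0$ exactly when
$D.\O\subseteq V$, so $e\D\cong\D/M_V$. Suppose $e\D\neq N$. As $N$ is
semisimple, there is then a nonzero homomorphism from $N$ to some $\Delta_x$
that kills $e$. By Lemma~\ref{simple}, this means that
$\sum_i c_i\lambda_{x,i}=0$ for some scalars $c_i$, not all zero, which is a
contradiction.
\end{proof}

For an ideal $I\subseteq\O$ we have
\begin{equation}\label{MI}
M_I=I\D\,.
\end{equation}
Indeed, $I\D\subseteq M_I$ trivially. Conversely, the operators in
$I^{-1}M_I$ preserve $\O$, so they lie in $\D$.

\begin{proof}[Proof of Theorem~\ref{T1}]
The ideal $I:=I(V)=\bigcap_x\m_x^{d_x}$ is itself primary decomposable, with
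the same numbers $d_x$ as $V$. Proposition~\ref{quot} and \eqref{MI}
therefore give $\D/M_V\cong\D/I\D$. Schanuel's lemma states that if $F$ and
$F'$ are projective and $F/M\cong F'/M'$, then $M\oplus F'\cong M'\oplus F$.
Hence $M_V\oplus\D\cong I\D\oplus\D$.
\end{proof}

Proposition~\ref{quot} also shows why the ideals $M_V$ account for all ideal
classes.

\begin{lemma}[\cite{St}, \cite{CH1}]\label{fat}
Every ideal of $\D$ is isomorphic to a fat one, and every fat ideal has the
form $M_V$.
\end{lemma}

\begin{proof}
Let $L$ be a nonzero element of least order in $M$. Given $D\in M$, divide
in $\D(\K)$ to get $D=LQ+R$, with $R$ of lower order than $L$. If
$0\ne h\in\O$ and $Qh\in\D$, then $Rh\in M$; so $R=0$. Thus $L^{-1}M$ is a
finitely generated submodule of $\D(\K)$ containing $1$. Multiplying it on
the left by a common denominator of its generators gives a fat ideal.

Now let $M$ contain a function $f\neq0$. Then $\D/M$ is a quotient of
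$\D/f\D=\D/M_{f\O}$, so by Proposition~\ref{quot} it is isomorphic to a
finite sum $\bigoplus_i\Delta_{x_i}$. If $(\lambda_i)$ is the image of $1$
in this sum, then $M=M_V$ with $V=\bigcap_i\ker\lambda_i$.
\end{proof}

\section{Leading coefficients}\label{grsec}

Let $M$ be a fat ideal. Because $\DO_k$ is invertible, the component of
$\MO$ of degree $k$ is $I_k\DO_k$ for a unique ideal $I_k\subseteq\O$.
Multiplication by $\DO_1$ shows that
$0\ne I_0\subseteq I_1\subseteq\cdots$, so $I_k$ is equal to a fixed ideal
$I_\infty$ for large $k$. It follows that $\MO$ has finite codimension in
the invertible ideal $I_\infty\DO$. On a smooth surface, ideals that agree
outside a finite set have the same dual. Hence
\begin{equation}\label{n}
\MO^{**}=I_\infty\DO\,,\qquad n(M)=\sum_{k\geq0}\dim I_\infty/I_k\,.
\end{equation}
We now identify $I_\infty$. This gives the refined form of the theorems
found in Section~5 of \cite{BW}, an equality of ideals and not just of
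classes.

\begin{theorem}\label{lead}
If $M=M_V$, then $I_\infty=I(V)$; that is, $\MO^{**}=I(V)\DO$.
\end{theorem}

\begin{proof}
We use the standard comparison of two filtrations. Let $N=e\D$ be as in the
proof of Proposition~\ref{quot}, and put
$N_k:=\bigoplus_x(\delta_x\D_k)^{\oplus d_x}$. Choose $c$ so that $e\in N_c$
and $N_0\subseteq e\D_c$. Then for $k\ge c$ we have inclusions of
finite-dimensional right $\O$-modules
\[
N_{k-c}\subseteq e\D_k\subseteq N_{k+c}\,.
\]
Localize at $x$ and take dimensions. Since
$e\D_j/e\D_{j-1}\cong\DO_j/I_j\DO_j$, we obtain
\[
(k-c+1)\,d_x\;\leq\;\sum_{j=0}^k v_x(I_j)\;\leq\;(k+c+1)\,d_x\,.
\]
Dividing by $k$ and letting $k\to\infty$ gives $v_x(I_\infty)=d_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{fat} we may take $M=M_V$. Theorems~\ref{T1} and~\ref{lead}
then show that both classes are the class of $I(V)$.
\end{proof}

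\section{Invertible bimodules}\label{picsec}

Let $P$ be an ideal of $\D$ containing a function $f\ne0$. An endomorphism
$\theta$ of $P$ is left multiplication by $\theta(f)f^{-1}$, so the
endomorphism ring of $P$ is
\[
E:=\{u\in\D(\K):uP\subseteq P\}\,.
\]
Note that $f\O\subseteq E$. Also, \emph{the principal symbol of any $u\in E$
lies in $\DO$}. Indeed, if $u$ has order $m$ and $I_\infty$ is the ideal
attached to $P$ in Section~\ref{grsec}, this symbol multiplies
$I_\infty\DO_k$ into $I_\infty\DO_{k+m}$ for large $k$, and these modules are
invertible. When $P=J\D$ for an ideal $J\subseteq\O$, we have
$E=J\D J^{-1}$. In this case choose $a_i\in J$ and $b_i\in J^{-1}$ with
$\sum a_ib_i=1$. For $D\in\D$ the operator $\sum a_iDb_i\in E$ has the same
symbol as $D$, so $\gr E=\DO$.

\subsection*{Transitivity}
We use the connection on $J$ written down in \cite{W2}, \S2.

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
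With $J$, $a_i$ and $b_i$ as above, let $\varphi$ be the automorphism of
$\D(\K)$ that fixes $\K$ and acts on derivations by
\[
\varphi(\partial)=\partial+\sum a_i\,(\partial.b_i)=\sum a_i\,\partial\,b_i\,.
\]
It maps the generators of $\D$ into $E=J\D J^{-1}$, and it preserves
symbols. Since $\gr E=\DO$, induction on the order gives $\varphi(\D)=E$.
The right module $J\D$ is a finitely generated projective generator, so by
Morita's theorem $\varphi$ makes it an invertible bimodule. This bimodule
sends $\gamma(\D)$ to $\gamma(J\D)$, the class of $J$, which was arbitrary.
\end{proof}

\subsection*{Curves other than the line}
The following lemma is a form of Makar-Limanov's theorem \cite{ML}.

\begin{lemma}\label{nil}
Let $0\ne f\in\O$, and let $u\in\D(\K)$ have order $m>0$ and symbol in
$\DO$. If every element of $f\O$ is killed by some power of $\ad u$, then
$X\cong\A^1$.
\end{lemma}

\begin{proof}
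Let $\Sigma$ be the smooth completion of $X$, let $g$ be its genus, and let
$s\ge1$ be the number of points of $\Sigma\setminus X$. At one such point
$p$ choose a local parameter $t$. Write $u=a\partial^m+\cdots$ with
$\partial=d/dt$, and put $\alpha:=v_p(a)$. For an operator
$w=b\partial^l+\cdots$ with $b\ne0$, put $\mu(w):=m\,v_p(b)-l\alpha$. The
coefficient of $\partial^{m+l-1}$ in $[u,w]$ is $mab'-la'b$. If
$\mu(w)\neq0$, this coefficient has valuation $\alpha+v_p(b)-1$, so
\[
[u,w]\ne0\quad\text{and}\quad\mu([u,w])=\mu(w)+\alpha-m\,.
\]
Take for $w$ a function in $f\O$ with a pole at $p$, so that $\mu(w)<0$. If
$\alpha\leq m$, then $\mu$ stays negative under repeated application of
$\ad u$, and $w$ is never killed. Hence $\alpha\geq m+1$. The symbol of $u$
is thus a nonzero regular section of $T_\Sigma^{\otimes m}$ with at least
$(m+1)s$ zeros. This gives $m(2-2g)\geq(m+1)s$, whence $g=0$ and $s=1$.
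\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii) when $X\not\cong\A^1$]
As a right module, $P\cong\D\otimes_\D P$ is isomorphic to an ideal, which
we may take to contain a function $f\ne0$. The left action is then an
isomorphism $\varphi:\D\to E$.

We first show, as in \cite{CH2} (see \cite{W2}, \S6), that $P=J\D$ for some
$J$. Functions act locally ad-nilpotently on $\D$, so the elements of
$\varphi(\O)$ act locally ad-nilpotently on $E\supseteq f\O$. By
Lemma~\ref{nil} they have order zero, so
$\varphi(\O)\subseteq E\cap\K\subseteq\O$. Since $\O$ is a maximal
commutative subalgebra of $\D$, we have $\varphi(\O)=E\cap\K\supseteq f\O$.
Thus $\O$ is finite over $\varphi(\O)$ and has the same field of fractions.
But $\varphi(\O)$ is integrally closed, so $\varphi(\O)=\O$. In particular
$\O P\subseteq P$, so the span $J$ of $P.\O$ is an ideal of $\O$. Writing
$P=M_V$ by Lemma~\ref{fat}, we have $J\subseteq V$, hence
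$P\subseteq M_J\subseteq M_V=P$. By \eqref{MI}, $P=J\D$.

The order of an operator is determined by its iterated commutators with
$\O$. So $\varphi$ preserves order, and induces a graded automorphism of
$\DO=\gr E$. Now let $M$ be a fat ideal, with ideals $I_k$ as in
Section~\ref{grsec}. The symbols of degree $k$ of $\varphi(M)$ form the
module $\varphi(I_k)\DO_k$. Since $P$ is flat as a left module and $P=EJ$,
\[
M\otimes_\D P\;\cong\;\varphi(M)P\;=\;\varphi(M)J\,.
\]
Right multiplication by $J$, and by $J^{-1}$, does not raise orders, so it
commutes with taking the part of order at most $k$. The fat ideal
$\varphi(M)J$ therefore has $\varphi(I_k)J$ in place of $I_k$. As
$\dim\varphi(I_\infty)J/\varphi(I_k)J=\dim I_\infty/I_k$, the result follows
from \eqref{n}.
\end{proof}

\subsection*{The affine line}
Let $\O=\c[z]$ and $\partial=d/dz$. Let $B_{k,l}$ be the span of the
operators $z^i\partial^j$ with $i\le k$ and $j\le l$. We give a formula for
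$n$ that is symmetric in $z$ and $\partial$. The idea of reading $n$ from a
Hilbert function comes from \cite{LB} and \cite{BW2}, and this pair of
filtrations is used in \cite{BGK}.

\begin{lemma}\label{hilb}
For every ideal $M\subseteq\D(\A^1)$ there are integers $a$ and $b$ such that
\[
\dim(M\cap B_{k,l})=(k+a)(l+b)-n(M)\qquad\text{for all large $k$ and $l$.}
\]
\end{lemma}

\begin{proof}
The degrees in $z$ and in $\partial$ are additive on products, so replacing
$M$ by $DM$, with $0\ne D\in\D$, merely translates $(k,l)$. By
Lemma~\ref{fat} and the Ore condition, $DM=D'M'$ for some fat $M'$ and
nonzero $D,D'\in\D$. We may thus assume that $M$ contains a polynomial
$f\ne0$. Reducing left coefficients modulo $f$ shows that $B_{k,l}$ maps onto
$\D_l/(M\cap\D_l)$ when $k\geq\deg f$. For large $l$, by \eqref{n}, the last
space has dimension
\[
\sum_{j\le l}\dim\O/I_j=(l+1)d+n(M)\,,\qquad d:=\dim\O/I_\infty\,.
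\]
The kernel $M\cap B_{k,l}$ therefore has dimension $(k+1-d)(l+1)-n(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii) when $X=\A^1$]
Stafford \cite{St} proved that every invertible bimodule over the Weyl
algebra is $\D$ with one action twisted by an automorphism. So we must show
that $n(\varphi(M))=n(M)$ for every automorphism $\varphi$ of $\D$. By
Dixmier's theorem (\cite{D}, Th\'eor\`eme~8.10), the automorphism group is
generated by the maps $(z,\partial)\mapsto(z,\partial+q(z))$, with
$q\in\c[z]$, and the Fourier transform $(z,\partial)\mapsto(\partial,-z)$.
The former preserve symbols, so they do not change $\MO$. The latter maps
$B_{k,l}$ onto $B_{l,k}$, so it preserves $n$ by Lemma~\ref{hilb}.
\end{proof}

\end{document}
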